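\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pk}{\mathfrak{p}_k}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\eop}{\hfill$\blacksquare$\medskip}

\begin{document}
\title{Totally degenerate critical points in the semi-classical
trace formula for systems.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the contribution of a totally degenerate critical point, of
order $k>2$, to the trace formula of a self-adjoint system of
$h$-pseudo-differential operators on $\R^n$. The eigenvalues of the symbol
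may cross. Under a microhyperbolicity condition, which for one equation is
Camus's condition of real principal type, we obtain a complete expansion in
every dimension. For $k>2n$ we then weaken this condition to an $L^\sigma$
bound on the inverse of the symbol, and allow all Schwartz test functions.
For analytic symbols and $n\geq2$, such a bound guarantees the leading term
if and only if $\sigma\geq 2n/(k-n)$, although the coefficient of that term
is finite as soon as $\sigma>2n/k$.
\end{abstract}

\section{Introduction.}
Let $P_h$ be a self-adjoint $h$-pseudo-differential operator on $\R^n$ whose
spectrum near an energy $E$ consists of eigenvalues $\lambda_j(h)$. A
semi-classical trace formula describes the sum
\[
\gamma(E,h,\varphi)=\sum_{|\lambda_j(h)-E|\leq\varepsilon}
\varphi\Big(\frac{\lambda_j(h)-E}{h}\Big),\qquad h\to0,
\]
in terms of the principal symbol $p_0$. For a scalar operator and a regular
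value of $p_0$, this sum is $\OO(h^{1-n})$ and is governed by the closed
classical orbits; see Gutzwiller \cite{Gut} and Brummelhuis and Uribe
\cite{BU}.

At a critical value the equilibria contribute too. Non-degenerate ones were
studied by Brummelhuis, Paul and Uribe \cite{BPU} and by Khuat-Duy
\cite{KhD}. Camus considered points where $p_0-E$ vanishes to an order
$k>2$. He treated extrema in \cite{C1}. In \cite{C2}, which is our starting
point, he treated other critical points under a condition of real principal
type, and found a contribution of order $h^{2n/k-n}$ for $k>2n$ and
$h^{1-n}|\log h|$ for $k=2n$. In \cite{C3} he removed the restriction on the
dimension and gave a complete expansion. Estimates for the counting function
at degenerate levels are due to Zielinski \cite{Zi}.

All these results concern scalar operators. When the eigenvalues of a matrix
symbol cross, there is in general neither a classical flow nor a Fourier
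integral representation of the propagator. The role of a regular energy is
then played by microhyperbolicity. Under this condition, small-time trace
formulae were proved by Ivrii \cite{Iv}, by Dimassi and Sj\"ostrand
\cite{DS}, and by Assal, Dimassi and Fujii\'e \cite{ADF}. The condition fails
at a critical point.

We first extend the main theorem of \cite{C2}, and the expansion of
\cite{C3}, to systems (Theorem \ref{T1}). For $k>2n$ the leading coefficient
is a phase-space integral, and one would like the formula to hold whenever
that integral converges. This turns out to be false. At distance $d$ from a
crossing, the eigenvalues of the symbol receive quantum corrections that can
be of size $h/d$ (compare \cite{LF}), and these can bring too many states
into a window of size $h$. We find the exponent of integrability that rules
this out (Theorem \ref{T2}) and prove that it is optimal (Theorem \ref{T3}).

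The proofs rescale each spherical shell around the critical point, following
Ivrii's multiscale technique \cite{Iv}. In microhyperbolic directions we use
the method of \cite{DS,ADF}, keeping track of the dependence on parameters.
In the other directions we must count small singular values of a general
system. The usual calculus does this down to the scale $h^{1/2}$, as in
\cite{HSj}, which would require $\sigma>4n/k$. Lemma \ref{count} goes below
that scale. Its proof is an induction on scales, with distorted phase-space
boxes in the spirit of Fefferman \cite{Fe}.

\section{Hypotheses and main results.}
We write $z=(x,\xi)\in\R^{2n}$ and denote the Weyl quantization by $\Op_h$.
Let $P_h$ be an $h$-admissible operator \cite{Rob} on
$L^2(\R^n;\mathbb{C}^N)$. Thus, for all large $L$,
\[
P_h=\sum_{j<L}h^j\Op_h(p_j)+h^LR_L(h)\quad\text{on }\mathcal{S}(\R^n;\mathbb{C}^N),
\]
where $R_L(h)$ is uniformly bounded on $L^2$, and the $N\times N$ matrices
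$p_j$ and their derivatives are dominated by a tempered weight. We study the
local trace
\[
\gamma_{z_0}(h,\varphi)=\Tr\Big[\Op_h(\psi)\,
\varphi\Big(\frac{P_h-E_c}{h}\Big)\Big],
\]
where $\psi\in C_0^\infty(\R^{2n};\R)$ equals $1$ near $z_0$. For
$\varphi\in\mathcal{S}(\R)$ this is the quantity of \cite{C2} up to
$\OO(h^\infty)$. Since $\Op_h(\psi)$ is of trace class, the energy surface
need not be compact. We put
$\hat\varphi(t)=\int e^{it\lambda}\varphi(\lambda)d\lambda$.

A Hermitian symbol $q$ is \emph{microhyperbolic} at $\theta$ if there is a
direction $\ell\in\R^{2n}$ such that
$\langle\partial_\ell q(\theta)v,v\rangle>0$ for all non-zero
$v\in\ker q(\theta)$. Our hypotheses are numbered as in \cite{C2}.
\medskip

\noindent$(H_1)$ \textit{The $p_j$ are Hermitian, and $P_h$ is self-adjoint
on a domain containing $\mathcal{S}$.}\smallskip

\noindent$(H_2)$ \textit{We have
$p_0(z_0+z)=E_cI+\pk(z)+\OO(|z|^{k+1})$, where $\pk$ is a matrix of
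homogeneous polynomials of degree $k>2$.}\smallskip

\noindent$(H_3)$ \textit{The function $\hat\varphi$ is smooth and compactly
supported.}\smallskip

\noindent$(H_4)$ \textit{The symbol $\pk$ is microhyperbolic at every point
of $\mathbb{S}^{2n-1}$.}\medskip

For $N=1$, $(H_4)$ is the condition of \cite{C2,C3}. Let $B$ be the closed
unit ball of $\R^{2n}$. Fix a radially non-increasing function
$\chi\in C_0^\infty(\{|z|<2\})$ equal to $1$ on $B$, and set
\[
I(R)=\int\chi(z/R)\tr\varphi\big(\pk(z)+p_1(z_0)\big)\,dz .
\]

\begin{theorem}\label{T1}
Assume $(H_1)$ to $(H_4)$, with $n$ and $N$ arbitrary. If $\supp\psi$ is
small enough, depending on $\supp\hat\varphi$, then
\begin{equation}\label{expansion}
(2\pi h)^n\gamma_{z_0}(h,\varphi)\sim
\sum_{j\geq0}\Lambda_jh^{\frac{2n+j}{k}}+\sum_{l\geq1}\Lambda'_lh^l
+\sum_{l\geq 2n/k}\Lambda''_lh^l\log\frac1h ,
\end{equation}
where $j$ and $l$ are integers. Moreover, as $R\to\infty$,
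\begin{equation}\label{IR}
I(R)=\sum_{1\leq l<2n/k}c_lR^{2n-kl}+c_*\log R+c_0+o(1).
\end{equation}
If $k$ does not divide $2n$, then $c_*=0$ and $\Lambda_0=c_0$. If $k$
divides $2n$, then $\Lambda''_{2n/k}=c_*/k$. In particular, for $k>2n$ the
leading coefficient is
\begin{equation}\label{Lambda}
\Lambda_0(\varphi)=\int_{\R^{2n}}\tr\varphi\big(\pk(z)+p_1(z_0)\big)\,dz,
\end{equation}
and for $k=2n$ it is
$\Lambda''_1=\frac1{2n}\hat\varphi(0)\,\mathcal{L}(\{1<|z|<e\})$. Here the
Liouville measure $\mathcal{L}$ is the weak limit on
$\R^{2n}\setminus\{0\}$, as $\epsilon\to0$, of
$(2\epsilon)^{-1}\tr\mathbf{1}_{[-\epsilon,\epsilon]}(\pk(z))\,dz$.
\end{theorem}

\begin{remark}\rm
The matrices $\pk(z)$ and $p_1(z_0)$ need not commute. For $N=1$, polar
coordinates turn (\ref{Lambda}) into the coefficient of \cite{C2}. For
$k=2n$, the factor $\frac1{2n}\log\frac1h$ is printed as $\log h$ in the main
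theorem of \cite{C2}. Our constant agrees with the oscillatory integral
computed in Section 5 of that paper.
\end{remark}

We next weaken $(H_4)$. By convention $\|q^{-1}\|=\infty$ if the matrix $q$
is singular.\medskip

\noindent$(H_4^\sigma)$ \textit{Each point of $\mathbb{S}^{2n-1}$ at which
$\pk$ is not microhyperbolic has a neighborhood $V$ in $\R^{2n}$ such that}
\[
\limsup_{r\to0^+}\int_V\big\|r^k(p_0(z_0+rz)-E_c)^{-1}\big\|^\sigma dz<\infty .
\]

Clearly $(H_4)$ implies $(H_4^\sigma)$ for every $\sigma>0$. We shall see
that, for $k>2n$, the integral (\ref{Lambda}) converges absolutely under
$(H_4^\sigma)$ whenever $\sigma>2n/k$. The trace formula needs the larger
exponent
\[
\sigma_c=\frac{2n}{k-n}.
\]

\begin{theorem}\label{T2}
Let $k>2n$ and assume $(H_1)$, $(H_2)$ and $(H_4^\sigma)$. Suppose that
$\sigma>\sigma_c$, or that $\sigma=\sigma_c$ and $p_0$ is real analytic near
$z_0$. If $\supp\psi$ is small enough, there is $\delta>0$ such that, for
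every $\varphi\in\mathcal{S}(\R)$,
\[
\gamma_{z_0}(h,\varphi)=(2\pi)^{-n}h^{\frac{2n}{k}-n}
\big(\Lambda_0(\varphi)+\OO(h^\delta)\big),
\]
with $\Lambda_0(\varphi)$ given by (\ref{Lambda}).
\end{theorem}

\begin{theorem}\label{T3}
Let $n\geq2$, $k>2n$ and $0<\sigma<\sigma_c$. There are $N$, $\delta>0$ and a
Hermitian polynomial symbol $p_0$, invertible for $z\neq0$, with the
following properties. The operator $P_h=\Op_h(p_0)$ has discrete spectrum
and satisfies $(H_1)$, $(H_2)$ and $(H_4^\sigma)$ with $z_0=0$, $E_c=0$. For
every $\psi$ and every strictly positive $\varphi\in\mathcal{S}(\R)$,
\[
\gamma_{z_0}(h,\varphi)\geq h^{\frac{2n}{k}-n-\delta}
\quad\text{for all small }h .
\]
\end{theorem}

\begin{remark}\rm
The size $N$ in Theorem \ref{T3} depends on $\sigma$. We do not determine the
best exponent for a fixed $N$ or for $n=1$, and we leave open the endpoint
$\sigma=\sigma_c$ for non-analytic symbols.
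\end{remark}

\noindent\textbf{Examples.} For $n\geq2$ and $k$ odd, the symbol
\[
\pk(z)=|z|^{k-1}\begin{pmatrix}x_2+x_1&\xi_1\\ \xi_1&x_2-x_1\end{pmatrix}
\]
satisfies $(H_4)$ with $\partial_\ell=\partial_{x_2}$, and its eigenvalues
cross conically on the critical level. If $x_2$ is deleted from the matrix,
$(H_4)$ fails, but $p_0=\pk$ satisfies $(H_4^\sigma)$ for all $\sigma<2$.
Theorem \ref{T2} then applies for all odd $k>2n$.

In general, suppose that $\det\pk$ vanishes to order at most $m$ on the
sphere. The inequality $\|q^{-1}\|\leq\|q\|^{N-1}/|\det q|$ and van der
Corput's sublevel estimate give $(H_4^\sigma)$ for $\sigma<1/m$, whatever
the higher order terms of $p_0$. So Theorem \ref{T2} applies if $k>n(2m+1)$.

\section{Rescaled representation.}
From now on $z_0=0$ and $E_c=0$. Let $S$ be the space of matrix symbols that
are bounded with all their derivatives, and let $\#$ be the composition of
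Weyl symbols for a Planck constant $\hbar\in(0,1]$. We use the standard
calculus of \cite[Ch.~7--9]{DS} and \cite{Zw}: the Calder\'on--Vaillancourt
theorem, the composition formula, the sharp G\aa rding inequality for
matrices, and
\begin{gather*}
\|\Op_\hbar(a)\|_{\mathrm{tr}}\leq C\hbar^{-n}\sum_{|\alpha|\leq2n+1}
\|\partial^\alpha a\|_{L^1},\\
\Tr[\Op_\hbar(a)\Op_\hbar(b)]=(2\pi\hbar)^{-n}\int\tr(ab)\,dz .
\end{gather*}
Each estimate involves finitely many derivatives of the symbols. We also use
\emph{covariance}: if $\tau>0$ and $\tau^{-1/2}L$ is a linear symplectic map,
then a unitary operator independent of $a$ conjugates $\Op_h(a)$ to
$\Op_{h/\tau}(a(z_1+L\,\cdot))$.

Consider a family of symbols depending on $\hbar$ and on parameters $\nu$ in
a box. We call it \emph{smooth} if it is bounded with all its derivatives in
$(z,\hbar,\nu)$. It then extends smoothly to $\hbar=0$.

\begin{lemma}\label{smooth}
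Let $q$ be a smooth family.

(i) Wherever $\|\Op_\hbar(q)^{-1}\|\leq1/t$, with $0<t\leq1$, the
derivatives of order $\leq m$ in $(z,\hbar,\nu)$ of the symbol of
$\Op_\hbar(q)^{-1}$ are $\OO(t^{-C_m})$. The exponent $C_m$ depends only on
$m$ and $n$.

(ii) If $q$ is Hermitian and $f(\lambda,\nu)$ is bounded with all its
derivatives, then the symbol of $f(\Op_\hbar(q),\nu)$ is a smooth family,
equal to $f(q,\nu)$ at $\hbar=0$.
\end{lemma}
\pf For derivatives in $z$, (i) follows from Beals's lemma, as in
\cite[Ch.~8]{DS}. For the others, differentiate the identity $q\#b=1$
repeatedly and multiply on the left by $b$, using
\[
\partial_\hbar(a\#b)=\partial_\hbar a\#b+a\#\partial_\hbar b+\frac1{2i}\sum_j
(\partial_{\xi_j}a\#\partial_{x_j}b-\partial_{x_j}a\#\partial_{\xi_j}b).
\]
For (ii), cut $f$ off outside an interval containing the spectra, and insert
(i) for the resolvent in the Helffer--Sj\"ostrand formula. \eop

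For $h^{1/k}\leq r\leq1$ we set
\[
\epsilon=h/r^k\leq1,\qquad \hbar=h/r^2=\epsilon r^{k-2}.
\]
Since $h\leq\hbar\leq h^{1-2/k}$, the notations $\OO(\hbar^\infty)$ and
$\OO(h^\infty)$ agree. Let $P_{h,r}$ be $r^{-k}P_h$ conjugated by the unitary
operator of covariance for $L=rI$. Then $P_h/h$ becomes $P_{h,r}/\epsilon$.

By Borel's lemma, choose a smooth Hermitian $p(z,h)$ whose Taylor series at
$h=0$ is $\sum h^jp_j(z)$, and put
\[
q_{r,\epsilon}(z)=\chi(z/4)\,r^{-k}p(rz,\epsilon r^k).
\]
By $(H_2)$ this is a smooth family for $(r,\epsilon)\in[0,1]^2$, and
$q_{0,\epsilon}=\pk+\epsilon p_1(0)$ on $4B$.

\begin{lemma}\label{model}
For each $L$ there are $C$ and $M$ such that, for $h^{1/k}\leq r\leq1$ and
all smooth $b$ supported in $3B$,
\[
\|(P_{h,r}-\Op_\hbar(q_{r,\epsilon}))\Op_\hbar(b)\|\leq Ch^L\|b\|_{C^M}.
\]
\end{lemma}
\pf In the original variables this operator is $r^{-k}\leq h^{-1}$ times the
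product of $P_h-\Op_h(\chi(\cdot/4r)p(\cdot,h))$ and $\Op_h(b(\cdot/r))$.
Each derivative of a symbol costs at most $h^{-1/k}$, so the composition
formula is asymptotic in powers of $h^{1-2/k}$. All its terms are negligible,
because the first symbol is $\OO(h^\infty)$ near the support of the second.
\eop

Put $\omega=-z\cdot\nabla\chi$. This function is non-negative, is supported
in the shell $\{1\leq|z|\leq2\}$, and satisfies
$r\partial_r[\chi(z/r)]=\omega(z/r)$. Define
\[
\mathcal{T}_r(a,\varphi)=(2\pi\hbar)^n\Tr[\Op_\hbar(a)\varphi(P_{h,r}/\epsilon)],
\qquad a_r(z)=\psi(rz)\omega(z).
\]
Suppose that $h^{1/k}\leq r_1\leq r_0\leq1$, that $\supp\psi\subset r_0B$ and
that $\psi=1$ on $2r_1B$. We then have the exact decomposition
\begin{equation}\label{decomp}
(2\pi h)^n\gamma_{z_0}(h,\varphi)=r_1^{2n}\mathcal{T}_{r_1}(\chi,\varphi)
+\int_{r_1}^{r_0}r^{2n-1}\mathcal{T}_r(a_r,\varphi)\,dr .
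\end{equation}

\section{Dynamics near the equilibrium.}
In \cite{C2}, short closed orbits are excluded by a theorem of Yorke. We use
instead the finite speed of propagation for systems (compare \cite{Iv,ADF}).
At scale $r$ a time $t$ becomes $tr^{k-2}$, which is small.

\begin{lemma}\label{speed}
Let $\Omega\subset3B$ be open and $K\subset\Omega$ compact. Let $a$ and
$\tilde q$ vary in bounded subsets of $S$, with $a$ scalar and supported in
$K$, and $\tilde q$ Hermitian and equal to $q_{r,\epsilon}$ on $\Omega$.
There is $t_0>0$ such that, if $\hat\varphi$ is continuous and supported in
$[-T,T]$, then
\[
\mathcal{T}_r(a,\varphi)=(2\pi\hbar)^n
\Tr[\Op_\hbar(a)\varphi(\Op_\hbar(\tilde q)/\epsilon)]+\OO(h^\infty),
\]
uniformly for $h^{1/k}\leq r\leq1$ with $Tr^{k-2}\leq t_0$.
\end{lemma}
\pf Choose $a',\phi,b\in C_0^\infty(\Omega;[0,1])$ equal to $1$ near $K$,
near $\supp a'$ and near $\supp\phi$ respectively. Let
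$Q=\Op_\hbar(\tilde q)$. Fix $c>\sup\|\{\tilde q,\phi\}\|$ and put
$t_0=1/(2c)$. Let $u(t)=e^{-itQ/\hbar}\Op_\hbar(a')u_0$, with $\|u_0\|=1$ and
$0\leq t\leq t_0$.

Let $f\geq0$ be smooth, non-decreasing and zero near $(-\infty,0]$, and put
$G_f=\Op_\hbar(f(1-\phi-ct))$. Then $G_fu=\OO(\hbar^\infty)$ at $t=0$. The
derivative of $\|G_fu\|^2$ is the quadratic form, at $u$, of an operator with
principal symbol $-2ff'\,(c+\{\tilde q,\phi\})\leq0$. Its full symbol is
negligible outside the support of $f(1-\phi-ct)$. Take $\tilde f$ of the same
kind as $f$, equal to $1$ near $\supp f$. The sharp G\aa rding inequality
gives
\[
\frac{d}{dt}\|G_fu\|^2\leq C\hbar\|G_{\tilde f}u\|^2+\OO(\hbar^\infty).
\]
By iteration, $G_fu=\OO(\hbar^\infty)$ for every such $f$.

If $f=1$ on $[1/4,\infty)$, the symbol of $G_f$ is $1$ where $\phi\leq1/4$.
Hence $(1-\Op_\hbar(b))u$ and $[Q,\Op_\hbar(b)]u$ are $\OO(\hbar^\infty)$.
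By Lemma \ref{model}, $(\hbar D_t+P_{h,r})\Op_\hbar(b)u=\OO(h^\infty)$.
Duhamel's formula, and the same argument for $t<0$, give
\[
\|(e^{-itP_{h,r}/\hbar}-e^{-itQ/\hbar})\Op_\hbar(a')\|=\OO(h^\infty),
\qquad|t|\leq t_0 .
\]
Now $\Op_\hbar(a)=\Op_\hbar(a')\Op_\hbar(a)+\OO(\hbar^\infty)$ in trace norm.
We conclude by Fourier inversion, since $1/\epsilon=r^{k-2}/\hbar$. \eop

\section{Normal forms of the symbol.}
Near a microhyperbolic point we replace the symbol by one that is
microhyperbolic everywhere. The next two lemmas are versions with parameters
of arguments in \cite{DS,ADF}. The truncated complex translation in the
second one is as in \cite{JMP}.

\begin{lemma}\label{extend}
Let $\pk$ be microhyperbolic at $\theta$, with $1\leq|\theta|\leq2$. There are
a neighborhood $\Omega$ of $\theta$, constants $\epsilon_0,c,C>0$, a direction
$\ell$, and a smooth Hermitian family $\tilde q_{r,\epsilon}$,
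$0\leq r,\epsilon\leq\epsilon_0$, equal to $q_{r,\epsilon}$ on $\Omega$, such
that
\begin{equation}\label{MH}
\partial_\ell\tilde q+C\tilde q^{\,2}\geq c\quad\text{on }\R^{2n}.
\end{equation}
\end{lemma}
\pf Use affine coordinates $y$ centered at $\theta$ with
$\partial_\ell=\partial_{y_1}$. Let $\Pi$ be the orthogonal projector on
$\ker\pk(\theta)$. For small $\delta$, let $\kappa$ be smooth and odd, with
$0\leq\kappa'\leq1$, $\kappa(s)=s$ on $[0,\delta]$ and $\kappa'=0$ on
$[2\delta,\infty)$. Let $g$ be smooth, odd, non-decreasing, constant for
large $s$, and equal to $s-\kappa(s)$ on $[-1,1]$. Put
\[
\tilde q_{r,\epsilon}(y)=q_{r,\epsilon}(\kappa(y_1),\dots,\kappa(y_{2n}))+g(y_1)\Pi .
\]
If $\tilde q_{0,0}(y)v=0$ and $|v|=1$, then
$(\pk(\theta)+g(y_1)\Pi)v=\OO(\delta)$. Hence $(1-\Pi)v=\OO(\delta)$ and
$|y_1|<1$. For $\delta$ small this gives
\[
\langle\partial_\ell\tilde q_{0,0}(y)v,v\rangle
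=\kappa'(y_1)\big(\langle\partial_\ell\pk(\theta)\Pi v,\Pi v\rangle+\OO(\delta)\big)
+(1-\kappa'(y_1))|\Pi v|^2>0 .
\]
The pair $(\tilde q_{0,0},\partial_\ell\tilde q_{0,0})$ has compact range, so
(\ref{MH}) holds at $r=\epsilon=0$. It persists for small $r$ and $\epsilon$.
\eop

\begin{lemma}\label{density}
Let $\tilde q$ be a smooth Hermitian family satisfying (\ref{MH}), and let
$a$ be a smooth real scalar family supported in a fixed compact set. There
are $\lambda_0,\hbar_0>0$ and a function $\rho(\lambda,\hbar,\nu)$, with all
derivatives bounded for $|\lambda|<\lambda_0$ and $0\leq\hbar\leq\hbar_0$,
such that
\[
(2\pi\hbar)^n\Tr[\Op_\hbar(a)f(\Op_\hbar(\tilde q))]
=\int f(\lambda)\rho(\lambda,\hbar,\nu)\,d\lambda
\]
for all continuous $f$ supported in $(-\lambda_0,\lambda_0)$. At $\hbar=0$
the left side is to be read as $\int a\tr f(\tilde q)\,dz$.
\end{lemma}
\pf Fix $L\geq1$. Put $q_t=\sum_{j\leq L}(-it)^j\partial_\ell^j\tilde q/j!$
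and $Q_t=\Op_\hbar(q_t)$, and define $a_t$ from $a$ in the same way. Let
$|\mathrm{Re}\,\zeta|<\lambda_0$ and $0<\mathrm{Im}\,\zeta<\lambda_0$. For
$\|u\|=1$, $0\leq t\leq1$ and $\hbar\leq\hbar_0$, (\ref{MH}) and G\aa rding's
inequality give
\[
-\mathrm{Im}\langle(Q_t-\zeta)u,u\rangle\geq
\mathrm{Im}\,\zeta+t\big(c/2-C\|Q_0u\|^2-C_Lt\big).
\]
If $\|(Q_t-\zeta)u\|\leq\lambda_0$, then $\|Q_0u\|\leq3\lambda_0+C_Lt$.
Choose $\lambda_0$ small, independently of $L$, and then $t_L>0$ small. For
$0\leq t\leq t_L$ we obtain
$\|(Q_t-\zeta)u\|\geq\min(\lambda_0,\mathrm{Im}\,\zeta+ct/4)$. The adjoint
obeys the same bound. So $Q_t-\zeta$ has an inverse $\Op_\hbar(b_t)$, of norm
$\OO(1/t)$.

Let $\bar D=\partial_t+i\partial_\ell$. Both $\bar Dq_t$ and $\bar Da_t$ are
$t^L$ times a smooth family, and $\bar Db_t=-b_t\#\bar Dq_t\#b_t$. The
function $F(t)=\int\tr(a_tb_t)dz$ satisfies
$F'(t)=\int\tr\bar D(a_tb_t)dz$. By Lemma \ref{smooth}(i), the derivatives of
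$F'(t)$ of order $\leq m$ in $(\zeta,\hbar,\nu)$ are $\OO(t^{L-C'_m})$, with
$C'_m$ independent of $L$. Take $L\geq C'_m$ and integrate from $t_L$ to $0$.
This shows that
\[
F(0)=(2\pi\hbar)^n\Tr[\Op_\hbar(a)(Q_0-\zeta)^{-1}]
\]
has bounded derivatives of every order up to $\mathrm{Im}\,\zeta=0$. By
Stone's formula, $\rho$ is the boundary value of $\pi^{-1}\mathrm{Im}\,F(0)$.
The case $\hbar=0$ follows from Lemma \ref{smooth}(ii). \eop

In the remaining directions our normal form is the Schur complement. Fix
$M=M(n)\geq3$ so large that $C^M$ norms control the $L^2$ bounds and the
first-order remainders used below. Let $\mathcal{K}$ be the set of square
matrix symbols $q\in C_0^\infty(\R^{2n})$, of size at most $N$, such that
$\|\partial^\alpha q\|\leq1$ for $|\alpha|\leq M$. They need not be
Hermitian. For $q\in\mathcal{K}$, $0<h\leq1$ and $\mu>0$, put
\[
\mathcal{N}(q,h,\mu)=h^n\sup\big\{\|\Op_h(\chi)U\|_{\HS}^2:\
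\|U\|\leq1,\ \|\Op_h(q)U\|\leq\mu\big\},
\]
where $U$ maps any Hilbert space into $L^2$. This is a local count of the
singular values below $\mu$.

\begin{lemma}\label{count}
Let $0<\sigma\leq2$ and $\eta>0$. There is a constant $A$ such that, for all
$q\in\mathcal{K}$, $0<h\leq1$ and $\mu>0$,
\[
\mathcal{N}(q,h,\mu)\leq Ah^{-\eta}\mathcal{M}(q,h,\mu),\qquad
\mathcal{M}(q,h,\mu)=\mu^\sigma\int_{3B}\|q^{-1}\|^\sigma dz+\Big(\frac h\mu\Big)^2 .
\]
\end{lemma}
\pf The closure of $\mathcal{K}$ in $C^2(3B)$ is compact. Fix $q_0$ in this
closure and let $Z=\{z\in2B:\det q_0(z)=0\}$. We first derive a recursive
inequality for the symbols $q\in\mathcal{K}$ close to $q_0$.\smallskip

\noindent\textit{Step 1: Schur complements.} Take a point of $Z$ where $q_0$
has corank $j$. In suitable orthonormal bases of the source and the target,
$q_0$ is block diagonal at that point, with a zero block of size $j$ followed
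by an invertible block. On a small ball $V\subset3B$ around the point, and
for $q$ close to $q_0$, put
\[
s=q_{11}-q_{12}q_{22}^{-1}q_{21},\qquad e=(1,\,-q_{12}q_{22}^{-1}),\qquad
\pi=(1,\,0).
\]
If the second block is absent, then $s=q$ and $e=\pi=1$. The symbols $s$ and
$e$ are uniformly bounded in $C^M(V)$, and on $V$
\begin{equation}\label{schur}
eq=s\pi,\qquad\|s^{-1}\|\leq\|q^{-1}\|,\qquad1\leq C(\pi^*\pi+q^*q).
\end{equation}
The second relation holds because $s^{-1}$ is a block of $q^{-1}$. The third
follows from $v_2=q_{22}^{-1}((qv)_2-q_{21}v_1)$.

The Schur complement $s_0$ of $q_0$ vanishes at all points of $V$ of corank
$j$. For each $j$, countably many of the balls $V$, with their radii halved,
cover the points of corank $j$. Sort the zeros of $s_0$ by the real rank of
$ds_0$, and apply the implicit function theorem to one or two real components
of $s_0$. This gives $Z=\bigcup_{m\geq1}Z_m$, where each $Z_m$ consists of
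zeros of one $s_0$ in the corresponding halved ball, and is of one of the
following types.
\begin{itemize}
\item[(0)] $ds_0=0$ on $Z_m$.
\item[(1)] $Z_m$ lies in a compact piece of a $C^2$ hypersurface, with
Lipschitz unit normal $\mathbf{n}$, and $\ker ds_0=\mathbf{n}^\perp$ on $Z_m$.
\item[(2)] $Z_m$ lies in a compact piece of a $C^2$ submanifold of
codimension two.
\end{itemize}
Below, $C_m$ denotes constants that depend on $q_0$ and $m$, but not on the
small number $\delta=\delta_m$ that we now introduce.\smallskip

\noindent\textit{Step 2: cells.} For $z\in Z_m$, let $L_z=\delta I$ in types
(0) and (2). In type (1), with $J$ the standard symplectic matrix, let $L_z$
multiply $\mathbf{n}(z)$ by $\delta^2$, $J\mathbf{n}(z)$ by $\delta$, and the
orthogonal complement of these two vectors by $\delta^{3/2}$. Put
\[
(\tau,\lambda)=(\delta^2,\delta^2),\quad(\delta^3,\delta^2),\quad(\delta^2,\delta)
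\qquad\text{in types (0), (1), (2) respectively}.
\]
In each case $\tau^{-1/2}L_z$ is symplectic, and
\begin{equation}\label{cell}
\|L_z\|^2\leq\lambda,\qquad\|ds_0(z)L_z\|\leq C_m\lambda .
\end{equation}
Also $\|L_z^{-1}L_{z'}\|\leq C_m$ for $z,z'\in Z_m$ with
$|z-z'|\leq6\delta$, because in type (1) we have
$\|L_z-L_{z'}\|\leq C_m\delta|z-z'|$.

Choose a maximal family $(z_i)_{i\in I_m}$ in $Z_m$ such that the sets
$z_i+c_mL_iB$ are disjoint. Here $L_i=L_{z_i}$, and $c_m>0$ is small and
independent of $\delta$. By the last estimate, the cells $z_i+\frac12L_iB$
cover $Z_m$, and the cells $z_i+3L_iB$ overlap at most $C_m$ times. In type
(1) the cells lie within $C_m\delta^2$ of the hypersurface. In type (2) they
lie within $3\delta$ of the submanifold. Comparing volumes, we find in all
three types
\begin{equation}\label{volume}
\tau^n\,|I_m|\leq C_m(\tau/\lambda)^2 .
\end{equation}

\noindent\textit{Step 3: rescaling.} Take $\delta$ so small that
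$z_i+6L_iB\subset V$, and $q$ so close to $q_0$ that
$\|s-s_0\|_{C^1(V)}\leq\lambda$. By (\ref{cell}) and Taylor's formula,
\[
q_i(y)=(A_m\lambda)^{-1}\chi(y/3)\,s(z_i+L_iy)
\]
belongs to $\mathcal{K}$ if $A_m$ is large, independently of $\delta$.

Suppose that $\|U\|\leq1$ and $\|\Op_h(q)U\|\leq\mu$. Let $U_i$ be $\pi U$
followed by the unitary operator of covariance for $z_i+L_iy$. Multiply
$eq=s\pi$ by $\tilde\chi_i(z)=\chi(L_i^{-1}(z-z_i)/3)$ and quantize. For
$h\leq\tau$, covariance gives $\|\Op_h(\tilde\chi_ie)\|\leq C_m$, so
\[
\|\Op_{h/\tau}(q_i)U_i\|\leq(A_m\lambda)^{-1}(C_m\mu+C_{m,\delta}h).
\]
Fix $A_m$ larger than twice this $C_m$. The right side is then at most
$\mu/\lambda$ whenever $h/\mu$ is small enough, depending on $m$ and
$\delta$. Since $\det L_i=\tau^n$, the bounded overlap, (\ref{schur}) and
(\ref{volume}) give, with a new $C_m$,
\begin{equation}\label{sumM}
\sum_{i\in I_m}\tau^n\mathcal{M}(q_i,h/\tau,\mu/\lambda)\leq C_m\mathcal{M}(q,h,\mu).
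\end{equation}

\noindent\textit{Step 4: the recursive inequality.} Let $C_m$ now be large
enough for both (\ref{schur}) and (\ref{sumM}). Choose $\delta_m$ so small
that
\begin{equation}\label{gain}
\tau_m\leq1/2,\qquad C_m^2\tau_m^\eta\leq2^{-m-1}.
\end{equation}
Since $Z$ is compact, the interiors of the cells $z_i+L_iB$ from finitely
many $m$ cover it. We keep only these $m$. On the rest of $2B$ the matrix
$q_0$ is invertible. Put $\chi_i(z)=\chi(L_i^{-1}(z-z_i))$. For $q$ close to
$q_0$, (\ref{schur}) gives the matrix inequality
\[
\chi^2\leq\sum_m\sum_{i\in I_m}C_m\chi_i^2\,\pi_m^*\pi_m+C\chi^2q^*q .
\]
The difference of the two sides is non-negative, supported in $3B$ and
bounded in $C^M$. Its anti-Wick quantization is non-negative, and differs
from its Weyl quantization by $\OO(h^{1-n})$ in trace norm. Take the trace
against $UU^*$, and use the composition formula together with
$\|\Op_h(\chi)\Op_h(q)U\|_{\HS}^2\leq Ch^{-n}\mu^2$. For $\mu\leq1$ and
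$h\leq c\mu$, with $0<c\leq\min\tau_m$ small, we obtain
\begin{equation}\label{recursion}
\mathcal{N}(q,h,\mu)\leq\sum_mC_m\sum_{i\in I_m}\tau_m^n\,
\mathcal{N}(q_i,h/\tau_m,\mu/\lambda_m)+C(\mu^2+h).
\end{equation}

\noindent\textit{Step 5: induction.} Finitely many of the neighborhoods just
constructed cover $\mathcal{K}$. So $c$ and $C$ in (\ref{recursion}) can be
taken independent of $q$.

We always have $\mathcal{N}\leq C$ and $\|q^{-1}\|\geq1$. If $\mu>1$ or
$h>c\mu$, then $\mathcal{M}$ is bounded below, and the lemma holds for $A$
large. This covers all $h>c$. In the remaining case,
$\mu^2+h\leq2\mu^2+(h/\mu)^2\leq C\mathcal{M}$, because $\sigma\leq2$.
Suppose that the lemma holds, with constant $A$, for all Planck constants in
$[2h,1]$. Then (\ref{sumM}), (\ref{gain}) and (\ref{recursion}) give
\[
\mathcal{N}\leq Ah^{-\eta}\sum_mC_m^2\tau_m^\eta\,\mathcal{M}+C'\mathcal{M}
\leq(A/2+C')h^{-\eta}\mathcal{M}.
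\]
For $A\geq2C'$, induction over dyadic intervals of $h$ ends the proof. \eop

The last lemma of this section is an elementary case of the singular
asymptotics of Br\"uning and Seeley \cite{BS}.

\begin{lemma}\label{integral}
Let $m\geq1$ be an integer, and let $W\in C^\infty([0,r_0]\times[0,1])$
satisfy $W(r,0)=0$. Then $\int_{h^{1/k}}^{r_0}r^{m-1}W(r,h/r^k)\,dr$ has a
complete expansion in the functions $h^{(m+j)/k}$ with $j\geq0$, $h^l$ with
$l\geq1$, and $h^l\log(1/h)$ with $l\geq m/k$.
\end{lemma}
\pf For $L>m/k$, Taylor's formula in $\epsilon$ and then in $r$ gives
\[
W(r,\epsilon)=\sum_{1\leq l<L}\epsilon^lu_l(r)
+\epsilon^L\sum_{j<kL-m}r^jv_j(\epsilon)+\OO(\epsilon^Lr^{kL-m}).
\]
The remainder contributes $\OO(h^L\log(1/h))$. A term of the first sum
contributes $h^l\int_{h^{1/k}}^{r_0}r^{m-1-kl}u_l(r)dr$. Expanding $u_l$ at
$0$ gives the stated powers, with a logarithm only if $kl\geq m$. A term of
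the second sum contributes
\[
\frac1kh^{(m+j)/k}\int_{h/r_0^k}^1\epsilon^{L-1-(m+j)/k}v_j(\epsilon)\,d\epsilon,
\]
which is a constant multiple of $h^{(m+j)/k}$ up to $\OO(h^L)$. \eop

\section{Proof of the main results.}
By homogeneity, $(H_4)$ and $(H_4^\sigma)$ extend from the sphere to the
shell $\{1\leq|z|\leq2\}$.\medskip

\noindent\textbf{The complete expansion: proof of Theorem \ref{T1}.}

We use (\ref{decomp}) with $r_1=h^{1/k}$. We take $r_0$ so small that Lemmas
\ref{speed}, \ref{extend} and \ref{density} apply in the finitely many
situations below. At $r=r_1$ we have $\epsilon=1$ and $\hbar=r_1^{k-2}$.
Lemma \ref{speed} with $\tilde q=q_{r,\epsilon}$, and Lemma \ref{smooth}(ii),
give
\[
\mathcal{T}_{r_1}(\chi,\varphi)=W_0(r_1)+\OO(h^\infty),\qquad
W_0\in C^\infty([0,r_0]),\quad W_0(0)=I(1).
\]
We claim that, uniformly in $r$,
\begin{equation}\label{shell}
\mathcal{T}_r(a_r,\varphi)=W(r,\epsilon)+\OO(h^\infty),
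\end{equation}
where $W$ is smooth on $[0,r_0]\times[0,1]$, $W(r,0)=0$, and
\[
W(0,\epsilon)=\int\omega\tr\varphi\big(\pk/\epsilon+p_1(0)\big)\,dz .
\]
For $\epsilon$ bounded away from $0$ this follows from the same two lemmas,
because $\hbar=\epsilon r^{k-2}$ is smooth and vanishes at $r=0$.

For small $\epsilon$, split $a_r$ by a finite partition of unity subordinate
to the sets $\Omega$ of Lemma \ref{extend}. On each piece, Lemma \ref{speed}
replaces $P_{h,r}$ by $\Op_\hbar(\tilde q_{r,\epsilon})$. Take
$f\in C_0^\infty((-\lambda_0,\lambda_0))$ equal to $1$ near $0$. The function
$(1-f(\lambda))\varphi(\lambda/\epsilon)$ is smooth up to $\epsilon=0$ and
flat there. By Lemma \ref{smooth}(ii), so is its contribution. By Lemma
\ref{density}, the contribution of $f(\lambda)\varphi(\lambda/\epsilon)$ is
\begin{equation}\label{small}
\epsilon\int\varphi(s)f(\epsilon s)\,\rho(\epsilon s,\epsilon r^{k-2},r,\epsilon)\,ds,
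\end{equation}
which is smooth and vanishes at $\epsilon=0$. At $r=0$ the pieces add up to
the stated integral. A partition of unity in $\epsilon$ now gives
(\ref{shell}), and Lemma \ref{integral} with $m=2n$ gives (\ref{expansion}).

Since $RI'(R)=R^{2n}W(0,R^{-k})$, Taylor's formula gives (\ref{IR}), with
$c_*=0$ unless $k$ divides $2n$. Write
$W(r,\epsilon)=W(0,\epsilon)+rW_1(r,\epsilon)$. By Lemma \ref{integral} with
$m=2n+1$, the second term produces only integer powers of $h$, up to
$o(h^{2n/k})$. The first term and $W_0(0)$ together contribute exactly
$h^{2n/k}I(r_0h^{-1/k})$. Comparison with (\ref{IR}) identifies $\Lambda_0$,
or $\Lambda''_{2n/k}$, as stated.

The measure $\mathcal{L}$ exists by Lemma \ref{density} at
$\hbar=r=\epsilon=0$ and by homogeneity. If $k=2n$, then (\ref{small}) gives
$c_*=\partial_\epsilon W(0,0)=\hat\varphi(0)\int\omega\,d\mathcal{L}$. In this
case $\mathcal{L}$ is invariant under dilations, so its image under
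$z\mapsto s=|z|$ is a multiple of $ds/s$. Since $\int\omega\,ds/s=1$, we get
$\int\omega\,d\mathcal{L}=\mathcal{L}(\{1<|z|<e\})$. \eop

\noindent\textbf{The leading term: proof of Theorem \ref{T2}.}\smallskip

\noindent\textit{Convergence of the coefficient.} Under $(H_4^\sigma)$, for
any $\sigma>0$ and small $\epsilon$,
\[
\int\omega\tr|\varphi|\big(\pk/\epsilon+p_1(0)\big)\,dz\leq C(\epsilon+\epsilon^\sigma).
\]
Near microhyperbolic points this follows from Lemmas \ref{extend} and
\ref{density} at $\hbar=0$. Near the other points the integrand is at most
$C\epsilon^\sigma\|\pk^{-1}\|^\sigma$, which is integrable by Fatou's lemma.
Hence, if $k>2n$ and $\sigma>2n/k$, the integral (\ref{Lambda}) converges
absolutely, and $I(R)=\Lambda_0(\varphi)+\OO(R^{-c})$ for some
$c>0$.\smallskip

\noindent\textit{The central ball.} We use (\ref{decomp}) with
$r_1=Rh^{1/k}$ and $R=h^{-\beta}$, for a small $\beta>0$. At $r=r_1$ we have
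$\epsilon=R^{-k}$ and $\hbar\leq r_1$. Let $\chi'$ be supported in $3B$ and
equal to $1$ near $2B$, and put $b_t=\chi'\exp(-itq_{0,\epsilon}/\epsilon)$.
The seminorms of $b_t$ grow polynomially in $|t|/\epsilon$, and
$q_{r_1,\epsilon}-q_{0,\epsilon}=\OO(r_1)$ in $S$. Lemma \ref{model}, the
composition formula and Duhamel's formula give, for all real $t$,
\[
\|e^{-itP_{h,r_1}/\epsilon}\Op_\hbar(\chi')-\Op_\hbar(b_t)\|
\leq Cr_1(1+|t|/\epsilon)^C .
\]
Multiply by $\Op_\hbar(\chi)$, take the trace, and integrate against
$\hat\varphi(t)/2\pi$. We obtain
\[
r_1^{2n}\mathcal{T}_{r_1}(\chi,\varphi)=h^{2n/k}\big(I(R)+\OO(h^{1/k}R^{C'})\big),
\]
where $C'\geq1$ does not depend on $\beta$ or $\varphi$. We fix
$\beta<1/(kC')$. It remains to show that the integral in (\ref{decomp}) is
$\OO(h^{2n/k+\delta})$.\smallskip

\noindent\textit{Integrability above $\sigma_c$.} Note that
$2n/k<\sigma_c<2$. After shrinking $V$ and $r_0$, we claim that for every
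$\kappa>0$, and all $\sigma'>\sigma_c$ close enough to $\sigma_c$,
\begin{equation}\label{loss}
\int_V\|r^kp_0(rz)^{-1}\|^{\sigma'}dz\leq Cr^{-\kappa},\qquad0<r\leq r_0 .
\end{equation}
If $\sigma>\sigma_c$, this follows from H\"older's inequality.

Let $\sigma=\sigma_c$ and let $p_0$ be analytic. Summing over a geometric
sequence of radii shows that $|z|^{2k}\|p_0^{-1}\|^{\sigma_c}$ is integrable
near $0$ on a narrow circular cone $\Gamma$ around the given direction. We
use Hironaka's theorem in the following form (see \cite{BM}). Given finitely
many non-zero real analytic germs at $0$, there is a proper analytic map onto
a neighborhood of $0$, invertible off a null set, such that their pull-backs
and the Jacobian are simultaneously monomials times units in local
coordinates. Apply it to $\det p_0$, to $\|\mathrm{adj}\,p_0\|_{\HS}^2$, to
$|z|^2$ and to the polynomials defining $\Gamma$. The cone becomes locally a
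union of orthants, and integrability becomes a finite set of strict linear
inequalities in the exponent. It therefore also holds for some
$\sigma_1>\sigma_c$. So the integral in (\ref{loss}) is $\OO(r^{-2k-2n})$ for
the exponent $\sigma_1$, and $\OO(1)$ for $\sigma_c$. H\"older's inequality
between the two proves the claim.\smallskip

\noindent\textit{The shells.} Put $U=(P_{h,r}/\epsilon+i)^{-1}$, so that
$\|U\|\leq1$ and $\|P_{h,r}U\|\leq\epsilon$. For $1\leq|\theta|\leq2$, let
$\chi_\theta=\chi((\cdot-\theta)/d_\theta)$ with $d_\theta>0$ small, and set
$X_\theta=\hbar^n\|\Op_\hbar(\chi_\theta)U\|_{\HS}^2$. Finitely many balls
$\theta+\frac12d_\theta B$ cover the shell. We have
$\varphi(P_{h,r}/\epsilon)=UGU^*$ with $G$ uniformly bounded. A partition of
unity therefore gives
\[
|\mathcal{T}_r(a_r,\varphi)|\leq C\sum_\theta X_\theta+\OO(h^\infty).
\]

Suppose that $\pk$ is microhyperbolic at $\theta$. Let $\varphi_0$ be the
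convolution of $(1+\lambda^2)^{-1}$ with a non-zero, non-negative Schwartz
function whose Fourier transform is supported in $[-1,1]$. Then
$\varphi_0\asymp(1+\lambda^2)^{-1}$. For $r_0$ small, independently of
$\varphi$, Lemmas \ref{speed}, \ref{extend} and \ref{density} give
\[
X_\theta\leq C\mathcal{T}_r(\chi_\theta^2,\varphi_0)+C\hbar\leq C\epsilon .
\]

Otherwise, take $\theta+6d_\theta B\subset V\cap3B$ and put
$q(y)=c\,\chi(y/3)\,q_{r,0}(\theta+d_\theta y)$, with $c>0$ so small that
$q\in\mathcal{K}$. We have $\hbar\leq\epsilon$ and
$q_{r,\epsilon}-q_{r,0}=\OO(\epsilon)$. After transporting $U$ by covariance,
the adjoint of Lemma \ref{model} thus gives
$\|\Op_{\hbar/d_\theta^2}(q)U\|\leq C\epsilon$. Apply Lemma \ref{count} with
exponent $\sigma'$ and $\mu=C\epsilon+\hbar^{2/(2+\sigma')}$. By
(\ref{loss}),
\[
X_\theta\leq Ch^{-\eta}r^{-\kappa}\big(\epsilon^{\sigma_c}+\hbar^{\sigma^*}\big),
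\qquad\sigma^*=\frac{2\sigma'}{2+\sigma'} .
\]
The inequality $\sigma'>\sigma_c$ means exactly that $\sigma^*>2n/k$. For
$\kappa$ small and $\sigma'$ close to $\sigma_c$, we also have
$\kappa+2\sigma^*<2n$. Consequently
\[
\int_{r_1}^{r_0}r^{2n-1}|\mathcal{T}_r(a_r,\varphi)|\,dr\leq
Ch^{2n/k}\big(R^{2n-k}+h^{-\eta-\kappa}R^{2n-k\sigma_c}\big)+Ch^{\sigma^*-\eta}.
\]
Choose first $\kappa<\beta(k\sigma_c-2n)$, then $\sigma'$, and finally $\eta$
small. The right side is then $\OO(h^{2n/k+\delta})$ for some $\delta>0$.
\eop

\noindent\textbf{Optimality of the exponent: proof of Theorem \ref{T3}.}

We build a system that contains a long Jordan chain whose links are
commutators. The principal symbol does not see these links, but they produce
many small eigenvalues.

Since $\sigma<\sigma_c$, we can choose a rational $a$ and a real $\beta$ with
\[
1<\frac kn-1<a<\frac2\sigma,\qquad\frac1{a+1}<\beta<\frac nk<\frac12 .
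\]
Let $j=\lfloor a\rfloor$, so that $j\leq a<2j$. Choose integers $M\geq2$ and
$m$ such that $l=(2j-a)M$ is an integer and
\begin{equation}\label{param}
\beta(2+1/M)<2n/k,\qquad(m-1)(\beta(a+1)-1)\geq1 .
\end{equation}

\noindent\textit{The symbol.} For real variables $X,\Xi,Y$, put
\[
T=Y^M,\qquad D=\begin{pmatrix}T&X-i\Xi\\X+i\Xi&-T\end{pmatrix},\qquad
v=(X^2+\Xi^2+T^2)^{1/2},
\]
so that $D^2=v^2$. Let $A(X,\Xi,Y)$ be the square matrix that sends
$(u_i,f_i,g_i,w_i)_{1\leq i\leq m}$, with entries in $\mathbb{C}^2$, to
\[
\big(Df_i-Tu_i,\ \ Dg_i-Xu_i,\ \ D^ju_i-Y^lw_i,\ \
D^jw_i+Xf_{i+1}-Tg_{i+1}\big)_{1\leq i\leq m},
\]
where $f_{m+1}=g_{m+1}=0$. Suppose that this image has norm at most $1$, and
that $v>0$ stays bounded. The first two components give $Xf_i-Tg_i=\OO(1)$.
The fourth then gives $w_i=\OO(v^{-j})$. Since $|Y|^l\leq v^{2j-a}$, the
third gives $u_i=\OO(v^{-a})$. The same bound follows for $f_i$ and $g_i$.
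Thus, on bounded sets,
\begin{equation}\label{Ainv}
\|A^{-1}\|\leq Cv^{-a}.
\end{equation}

We lower the degree by Higman's trick \cite{Hi}, that is, by repeated use of
\[
\begin{pmatrix}F&G\\-H&1\end{pmatrix}=\begin{pmatrix}1&G\\0&1\end{pmatrix}
\begin{pmatrix}F+GH&0\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-H&1\end{pmatrix}.
\]
This gives polynomial matrices $E,E'$ of determinant one such that
\[
E(A\oplus I)E'=\mathcal{A}:=A_0+XA_1+\Xi A_2+YA_3 ,
\]
with constant $A_0,\dots,A_3$. Let $c(z)$ be Clifford multiplication: it is
Hermitian, linear in $z$, and $c(z)^2=|z|^2$. Define
\[
\mathbf{a}(z)=A_0\otimes c(z)^k+(x_1A_1+\xi_1A_2+x_2A_3)\otimes c(z)^{k-1},
\qquad
p_0=\begin{pmatrix}|z|^{2K}&\mathbf{a}^*\\ \mathbf{a}&-|z|^{2K}\end{pmatrix},
\]
where the integer $K>k/2$ will be chosen at the end. From now on
$(X,\Xi,Y)=(x_1,\xi_1,x_2)/|z|$. On the eigenspace where $c(z)=\pm|z|$, the
matrix $\mathbf{a}$ acts as $(\pm|z|)^k\mathcal{A}(\pm X,\pm\Xi,\pm Y)$.

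We have
$p_0^2=|z|^{4K}+(\mathbf{a}^*\mathbf{a}\oplus\mathbf{a}\mathbf{a}^*)$. Hence
$p_0$ is invertible for $z\neq0$ and elliptic at infinity. So $\Op_h(p_0)$ is
essentially self-adjoint, with discrete spectrum. Condition $(H_2)$ is clear.
Near the unit sphere, (\ref{Ainv}) gives
\[
\|r^kp_0(rz)^{-1}\|\leq\|\mathbf{a}(z)^{-1}\|\leq C|(x_1,\xi_1)|^{-a}.
\]
Since $a\sigma<2$, $(H_4^\sigma)$ holds.\smallskip

\noindent\textit{Quasimodes.} Let $z_*$ be the point with $\xi_2=1$ and all
other coordinates zero. Near $z_*$ the functions $X,\Xi,Y$ are part of a
coordinate system, and $\{X,\Xi\}\neq0$. For small $\hbar$, put
$d=\hbar^\beta$ and
\[
\phi=\phi_0(z)\,\phi_1(X/d,\,\Xi/d,\,Y/d^{1/M}),
\]
where $\phi_0$ is a fixed cut-off with small support, equal to $1$ near
$z_*$, and $0\neq\phi_1\in C_0^\infty(\R^2\times(1,2))$. Both $\int|\phi|^2$
and the volume of $\Omega=\supp\phi$ are comparable to $d^{2+1/M}$.

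For $w$ a power of $\hbar$, let $\Sigma(w)$ be the class of symbols defined
near $\Omega$ and satisfying $|\partial^\alpha s|\leq C_\alpha wd^{-|\alpha|}$
on $\Omega$. The series for $\#$ is local, and it is asymptotic because
$\beta<1/2$. It defines an associative product on these classes modulo
$\OO(\hbar^\infty)$. Call $s\in\Sigma(w)$ elliptic if $s^{-1}=\OO(1/w)$. It
then has a $\#$-inverse $s'\in\Sigma(1/w)$.

We have $X\in\Sigma(d)$. The symbols $T$ and $D$ are elliptic in $\Sigma(d)$,
and $Y^l$ is elliptic in $\Sigma(d^{2j-a})$. With brackets denoting
$\#$-commutators, put
\begin{align*}
b&=X\#D'\#T-T\#D'\#X\\
&=-D'\#[X,D]\#D'\#T-[T,D']\#X+D'\#[X,T].
\end{align*}
Since $\{X,D\}^2=\{X,\Xi\}^2+\{X,T\}^2$ is bounded below, $[X,D]$ is elliptic
in $\Sigma(\hbar)$. So the first term of the last line is elliptic in
$\Sigma(\hbar/d)$. Since $\nabla T\in\Sigma(d^{1-1/M})$, the other two terms
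lie in $\Sigma(\hbar d^{-1/M})$. As $M\geq2$, it follows that $b$ is elliptic
in $\Sigma(\hbar/d)$.

Starting from $u_1=(\phi,0)^{\mathsf T}$, define
\begin{gather*}
f_i=D'\#T\#u_i,\qquad g_i=D'\#X\#u_i,\\
w_i=(Y^l)'\#D^j\#u_i,\qquad u_{i+1}=-b'\#D^j\#w_i .
\end{gather*}
Then $u_i,f_i,g_i,w_i\in\Sigma((d^{a+1}/\hbar)^{i-1})$. Let
$\mathbf{u}\in\Sigma(1)$ be the column formed by these symbols for
$1\leq i\leq m$. By construction, all components of $A\#\mathbf{u}$ are
negligible except the last one, $D^j\#w_m$. That one lies in $\Sigma(\hbar)$
by (\ref{param}).

Using $E$, $E'$ and a smooth eigenvector of $c(z)$ for the eigenvalue $|z|$,
we find smooth matrices $F$ and $G$ near $z_*$, independent of $\hbar$, with
$F$ injective and $\mathbf{a}F=GA$. Let $\mathbf{v}$ be a representative of
$F\#\mathbf{u}$ supported in $\Omega$. Then
$\mathbf{v}=F\mathbf{u}+\OO(\hbar/d)$. Since
$\mathbf{a}\#F-G\#A\in\Sigma(\hbar)$, we also have
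$\mathbf{a}\#\mathbf{v}\in\Sigma(\hbar)$. Composition with a polynomial is
given exactly by a finite series, and so preserves the support. Therefore
$\mathcal{V}=\Op_\hbar(\mathbf{v})$ satisfies
\begin{gather*}
\|\mathcal{V}\|\leq C,\qquad\|\mathcal{V}\|_{\HS}^2\asymp\hbar^{-n}d^{2+1/M},\\
\|\Op_\hbar(\mathbf{a})\mathcal{V}\|_{\HS}\leq C\hbar\|\mathcal{V}\|_{\HS},\qquad
\|\Op_\hbar(|z|^{2K})\mathcal{V}\|_{\HS}\leq C\|\mathcal{V}\|_{\HS}.
\end{gather*}

\noindent\textit{Counting the eigenvalues.} Take $r=h^{1/(2K)}$ and
$\hbar=h/r^2=h^{1-1/K}$. By covariance, $P_h$ is unitarily equivalent to
$Q=\Op_\hbar(p_0(r\,\cdot))$. Let $\mathcal{W}=(\mathcal{V},0)^{\mathsf T}$.
Since $r^{2K}=h$ and $r^k\hbar\leq h$, we have
$\|Q\mathcal{W}\|_{\HS}\leq C_0h\|\mathcal{W}\|_{\HS}$. The spectral projector
$\Pi$ of $Q$ on $[-2C_0h,2C_0h]$ thus satisfies
$\|\Pi\mathcal{W}\|_{\HS}^2\geq\frac34\|\mathcal{W}\|_{\HS}^2$. Hence
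\[
\operatorname{rank}\Pi\geq\frac{3\|\mathcal{V}\|_{\HS}^2}{4\|\mathcal{V}\|^2}
\geq C^{-1}h^{(1-1/K)(\beta(2+1/M)-n)} .
\]
By (\ref{param}), for $K$ large the exponent is $2n/k-n-2\delta$ with
$\delta>0$. For strictly positive $\varphi$ it follows that
$\Tr\varphi(P_h/h)\geq C^{-1}h^{2n/k-n-2\delta}$.

Finally, $p_0$ is elliptic of order $2K$ on $\supp(1-\psi)$. For large $L$, a
parametrix gives $1-\Op_h(\psi)=B_LP_h^L+B'_L$, where $B_L$ and $B'_L$ have
trace norms $\OO(h^{-n})$ and $\OO(h^\infty)$. Since
$\|P_h^L\varphi(P_h/h)\|=\OO(h^L)$, we conclude that
$\gamma_{z_0}(h,\varphi)=\Tr\varphi(P_h/h)+\OO(h^\infty)$, which proves the
theorem. \eop

\end{document}
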